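# A short proof of the converse for cache-aided degraded broadcast channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saeedi Bidokhti, Wigger and Yener proved an upper bound on the capacity–memory tradeoff of a degraded broadcast channel with arbitrary receiver cache sizes. We give a short proof of their theorem at full strength. We concatenate the files in random order and cut the resulting bit string into pieces of prescribed conditional entropy. Subadditivity shows that the $k$th piece ends within the first $k$ files, so the $k$th receiver can decode it. Gallager's classical argument then finishes the proof. The same proof gives a closed-form bound that can be strictly sharper.

## 1. The theorem, prior work, and what is new

### Model

A memoryless broadcast channel $\Gamma(y_1,\dots,y_K\mid x)$ has finite alphabets and is degraded: $X-Y_K-\dots-Y_1$ is a Markov chain. The transmitter has $D\ge K$ independent files $W_1,\dots,W_D$, each uniform on $\lfloor 2^{nR}\rfloor$ values.

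Before the demands are known, receiver $j$ stores a function $V_j$ of the files that takes at most $2^{nM_j}$ values. A demand vector $(d_1,\dots,d_K)$ is then announced to everyone. The transmitter sends $X^n$, a function of the files and the demands. Receiver $j$ estimates $W_{d_j}$ from $V_j$, $Y_j^n$ and the demands.

Let $\varepsilon$ be the largest error probability over all receivers and demand vectors. The *capacity–memory tradeoff* $C=C(M_1,\dots,M_K)$ is the supremum of the rates $R$ that admit codes with $n\to\infty$ and $\varepsilon\to0$. Using the union of these $KD^K$ error events, as in [1], gives the same $C$. Only the marginals of $\Gamma$ matter, so stochastically degraded channels are covered too.

Logarithms are binary. Superscripts denote prefixes, as in $V^k=(V_1,\dots,V_k)$.

### The theorem

For a nonempty set of receivers $S=\{j_1<\dots<j_s\}$, put $m_k=M_{j_1}+\dots+M_{j_k}$. Define recursively, for $1\le k\le s$,

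$$
\alpha_k=\min\Big\{\frac{m_k}{D-k+1},\ \lambda_k\Big\},
\qquad
\lambda_k=\frac1{s-k+1}\Big(\frac{s\,m_s}{D}-\sum_{i<k}\alpha_i\Big).
$$

In particular, $\alpha_1=M_{j_1}/D$. These are the numbers $\alpha^\star_{S,k}$ of [1].

**Theorem 1** (Saeedi Bidokhti–Wigger–Yener [1, Theorem 5]). *There are random variables $(X,Y_1,\dots,Y_K)$ with channel law $\Gamma$ and, for every $S$, a Markov chain*

$$U_{S,1}-\dots-U_{S,s-1}-X-(Y_1,\dots,Y_K)$$

*such that, with $U_{S,0}$ constant and $U_{S,s}=X$,*

$$
C\le I(U_{S,k};Y_{j_k}\mid U_{S,k-1})+\alpha_k\qquad(1\le k\le s). \tag{1}
$$

The same input $X$ serves all sets $S$. This theorem supplies the converse for all the exact results of [1].

### Prior work

Saeedi Bidokhti, Wigger and Timo [2] had earlier proved a weaker bound, with the constant $m_s/D$ in place of $\alpha_k$. For a noiseless shared link with equal caches, Wang, Saeedi Bidokhti and Wigger [3] gave a direct proof of the resulting bound. Sharper bounds for noiseless links are due to Yu, Maddah-Ali and Avestimehr [4] and, for two users with unequal caches, to Cao et al. [5]. The papers [3–5] do not treat general degraded channels.

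The only proof of Theorem 1 that I know is the original one, in Appendices A–C of [1]. (All numbering and comparisons refer to the arXiv text.) It has three stages.

1. Gallager's argument [6], applied to the demanded files, gives (1) with unknown, code-dependent numbers in place of the $\alpha_k$.
2. Three families of constraints on these numbers are proved: by counting, by cyclic shifts of the demands, and by Han's inequality.
3. The bound is optimized under these constraints. This uses a two-case exchange argument that changes the numbers and rebuilds the auxiliary variables by time sharing.

### What is new

We apply Gallager's argument to pieces of the library that are cut to have the required entropies. The unknown numbers then never appear, and one short lemma replaces stages 2 and 3. We need no Han inequality, cyclic shifts, exchange argument or optimization.

The proof also gives more. Call a real sequence $a_1\le\dots\le a_s$ *admissible* for $S$ if

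$$
a_1+\dots+a_{k-1}+(D-k+1)\,a_k\ \ge\ m_k\qquad(1\le k\le s). \tag{2}
$$

**Theorem 2.** *Choose an admissible sequence $(a_k)$ for each $S$. Then the conclusion of Theorem 1 holds with $a_k$ in place of $\alpha_k$.*

**Theorem 2 implies Theorem 1.** For $k<s$,

$$(s-k)\lambda_{k+1}=(s-k+1)\lambda_k-\alpha_k\ge(s-k)\lambda_k .$$

So $(\lambda_k)$ is nondecreasing, starting from $\lambda_1=m_s/D$. Hence $(\alpha_k)$ is nonnegative and nondecreasing, being the minimum of two such sequences. If $\alpha_k=m_k/(D-k+1)$, then (2) is clear. If $\alpha_k=\lambda_k$, the left side of (2) equals $s\,m_s/D+(D-s)\lambda_k\ge m_s\ge m_k$. Thus $(\alpha_k)$ is admissible. ∎

Several ingredients of the proof are known. Averaging over demands and giving a receiver the caches of weaker receivers are used in [1]. Symmetry among files is exploited in [5, 7]. That a stronger receiver can take over part of a weaker receiver's message is the classical idea of rate transfer. The new step is Lemma 3.

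## 2. Proof of Theorem 2

Give each receiver the outputs of all weaker receivers, that is, replace $Y_j$ by $(Y_1,\dots,Y_j)$. Every code still works, and by degradedness the mutual informations in (1) are unchanged. So we may assume that $Y_i$ is a function of $Y_j$ whenever $i\le j$.

Fix a code with parameters $n,R,\varepsilon$. Let $\pi$ be a uniformly random permutation of $\{1,\dots,D\}$, independent of the files, and let receiver $j$ demand file $\pi(j)$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $X=X_T$ and $Y_j=Y_{j,T}$. These variables have channel law $\Gamma$ and do not depend on $S$.

Now fix $S$ and its admissible sequence. Extend $j_1,\dots,j_s$ to an enumeration $j_1,\dots,j_D$ of $\{1,\dots,D\}$, and put $F_i=W_{\pi(j_i)}$. For the rest of this section, write $V_k,Y_k$ for $V_{j_k},Y_{j_k}$. Thus the $k$th receiver of $S$ wants $F_k$.

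Each file has entropy $L=\log\lfloor2^{nR}\rfloor\ge nR-1$. Write each file as a string of $\ell=\lceil L\rceil$ bits. Let $B^t$ be the first $t$ bits of the concatenation $F_1F_2\cdots F_D$.

### Step 1. Cutting the library

**Lemma 3.** *Let $r_k=\max\{L-na_k,\,0\}$. There are deterministic integers $0=t_0\le t_1\le\dots\le t_s$, with $t_k\le k\ell$, such that the variables $Z_k=(\pi,V^k,B^{t_k})$ satisfy*

$$
r_k-1\ \le\ H(B^{t_k}\mid Z_{k-1},V_k)\ \le\ r_k\qquad(1\le k\le s). \tag{3}
$$

*Proof.* Suppose $t_0,\dots,t_{k-1}$ have been chosen, and put $G=(Z_{k-1},V_k)$. If $r_k=0$, take $t_k=t_{k-1}$. Otherwise $r_i=L-na_i$ for all $i\le k$, because $(a_i)$ is nondecreasing.

The chain rule, in the order $V_1,B^{t_1},V_2,B^{t_2},\dots,V_k$, gives $H(G\mid\pi)\le nm_k+\sum_{i<k}r_i$. Hence, by (2),

$$
H(F^D\mid G)\ \ge\ DL-nm_k-\sum_{i<k}(L-na_i)\ \ge\ (D-k+1)\,r_k .
$$

For $i\ge k$, exchanging the values $\pi(j_k)$ and $\pi(j_i)$ preserves the law of $\pi$ and exchanges $F_k$ with $F_i$. It changes neither the caches, nor $F^{k-1}$, nor the prefix $B^{t_{k-1}}$ of $F^{k-1}$. So $H(F^{k-1},F_i\mid G)=H(F^k\mid G)$, and subadditivity gives

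$$
H(F^D\mid G)\ \le\ \sum_{i=k}^D H(F^{k-1},F_i\mid G)\ =\ (D-k+1)\,H(F^k\mid G).
$$

Therefore $H(F^k\mid G)\ge r_k$. As $t$ runs from $t_{k-1}$ to $k\ell$, the entropy $H(B^t\mid G)$ rises from $0$ to at least $r_k$, in steps of at most $1$. Let $t_k$ be the last $t$ in this range for which it is at most $r_k$. ∎

### Step 2. Gallager's argument

Fano's inequality gives $H(F_i\mid\pi,V_i,Y_i^n)\le1+\varepsilon nR$ for $i\le s$. The string $B^{t_k}$ is a function of $F^k$, and $Y_k^n$ determines $Y_i^n$ for $i\le k$. Hence

$$
H(B^{t_k}\mid Z_{k-1},V_k,Y_k^n)\le K(1+\varepsilon nR). \tag{4}
$$

Put $\delta=(K+2)/n+K\varepsilon R$. Let $U_0$ be constant, and let $U_k=(T,Z_k,Y_k^{T-1})$ for $1\le k\le s$. Subtracting (4) from the lower bound in (3) gives

$$
\begin{aligned}
n(R-a_k-\delta)
&\le I(B^{t_k};Y_k^n\mid Z_{k-1},V_k)\\
&\le I(Z_k;Y_k^n\mid Z_{k-1})\\
&= n\,I(Z_k;Y_k\mid T,Z_{k-1},Y_k^{T-1})\\
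&\le n\,I(U_k;Y_k\mid U_{k-1}).
\end{aligned}
\tag{5}
$$

The last three lines use only the chain rule and nonnegativity of mutual information. For the last line, note that $A=(T,Z_{k-1},Y_k^{T-1})$ determines $U_{k-1}$, and that $U_k$ is equivalent to $(A,Z_k)$.

Each $U_{k-1}$ is a function of $U_k$. By memorylessness, the $K$ channel outputs at time $T$ are conditionally independent of $U_s$ given $X$. This gives the required Markov chain. It also gives $I(U_s;Y_s\mid U_{s-1})\le I(X;Y_s\mid U_{s-1})$, so (5) remains true when we replace $U_s$ by $X$.

We have now proved Theorem 2 with $R-\delta$ in place of $C$, for every code.

### Step 3. The limit

It remains to let $\delta\to0$. For this we bound the auxiliary alphabets by the standard Carathéodory argument (cf. [8, Appendix C]). This step is left implicit in [1].

Take $k=1,\dots,s-1$ in turn. For each value $u$ of $U_{k-1}$, consider the vector consisting of the law of $X$ given $U_{k-1}=u$ and the numbers

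$$H(Y_j\mid U_i,\,U_{k-1}=u),\qquad k\le i<s,\quad 1\le j\le s.$$

It is an average of the corresponding vectors given $U_k=v$, over the values $v$ compatible with $u$. By Carathéodory's theorem, we can reweight these $v$ so that the average is unchanged and at most $N=|\mathcal X|+K^2$ of them have positive weight. Keep the conditional law of the later variables given each $v$.

This preserves the Markov chain, the law of $(U_1,\dots,U_{k-1},X)$, and every $H(Y_j\mid U_i)$. It therefore preserves each

$$I(U_i;Y_i\mid U_{i-1})=H(Y_i\mid U_{i-1})-H(Y_i\mid U_i).$$

At the end, $U_k$ takes at most $N^k$ values.

By (5) with $k=1$, $C$ is finite. Choose codes with $n\to\infty$, $\varepsilon\to0$ and $R\to C$, so that $\delta\to0$. Pass to a subsequence along which the reduced joint laws converge for each of the finitely many sets $S$. On fixed finite alphabets, mutual information is continuous, and the Markov and channel conditions are closed. So the limit laws satisfy (1) with $a_k$ in place of $\alpha_k$.

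All these limit laws have the same marginal on the channel input and outputs. Join them by making the auxiliary chains for different sets $S$ conditionally independent given $X$. This proves Theorem 2, and hence Theorem 1. ∎

## 3. Consequences

Nothing in this section is needed for the proof above.

### A closed-form bound

**Corollary 4.** *Theorem 1 holds with $\alpha_k$ replaced by*

$$
\beta_k=\sum_{i=1}^k\frac{M_{j_i}}{D-i+1}.
$$

*Proof.* The sequence is nondecreasing. On the left of (2), the term $M_{j_i}/(D-i+1)$ occurs $(k-i)+(D-k+1)=D-i+1$ times. So (2) holds with equality. ∎

This can strictly improve on Theorem 1. Take $K=2$, $D=3$ and $M_1=M_2=\frac12$. Let $X$ be binary, let $Y_2=X$, and let $Y_1$ be $X$ erased with probability $\frac12$. For $S=\{1,2\}$ we have $\alpha=(\frac16,\frac12)$ and $\beta=(\frac16,\frac5{12})$. Every chain $U-X-(Y_1,Y_2)$ satisfies

$$2I(U;Y_1)+I(X;Y_2\mid U)=H(X)\le1,$$

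so Corollary 4 gives $C\le\frac7{12}$. By contrast, all the inequalities of Theorem 1 can be met with the larger number $\frac{11}{18}$ in place of $C$: take $X$ uniform and $I(U;X)=\frac89$. I claim no improvement on the noiseless-link bounds of [4, 5].

### The relaxed bounds

The constant sequence $m_s/D$ is admissible, which recovers the bound of [2]. For $s\ge2$, the sequence $(m_1/D,\lambda_2,\dots,\lambda_2)$ is also admissible, since it is nondecreasing and

$$m_1/D+(D-1)\lambda_2=s\,m_s/D+(D-s)\lambda_2\ge m_s.$$

These are the two bounds of [1, Remark 3], which are derived there in a further appendix.

### Optimal cache assignment

Let $K\ge2$, and let $C^\star(M)$ be the supremum of $C$ subject to $M_1+\dots+M_K\le M$. Put

$$
C_0=\max\min_k I(U_k;Y_k\mid U_{k-1}),\qquad
C_{\rm avg}=\max_{P_X}\frac1K\sum_{k=1}^K I(X;Y_k).
$$

The first maximum is over chains $U_1-\dots-U_{K-1}-X-(Y_1,\dots,Y_K)$, with $U_0$ constant and $U_K=X$.

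Apply Theorem 2 to the full set of receivers with $a_k=M/D$. Apply it also to the singletons $\{j\}$ with $a_1=M_j/D$, and average these $K$ inequalities, which share one input $X$. The result is

$$
C^\star(M)\le\min\Big\{C_0+\frac MD,\ \ C_{\rm avg}+\frac M{KD}\Big\}. \tag{6}
$$

By [1, Corollary 11], this bound is attained for small and for large $M$. For completeness we recall the schemes, which are due to [1].

They use the standard random-coding fact for superposition codes [8, Chapters 3 and 5]. A receiver with output $Y$ that knows the layers before layer $i$ decodes layer $i$ reliably if its list of candidates has rate below $I(U_i;Y\mid U_{i-1})$. Averaged over the codebook, this holds for every transmitted index tuple. A union bound then gives one code for all demand vectors.

*Small $M$.* Take a chain attaining $C_0$, and suppose $(K-1)M/D\le I(U_1;Y_2)-I(U_1;Y_1)$. Split each file into a first part of rate just below $C_0$ and a second part of rate $M/D$. Receiver 1 caches all second parts. Layer $k$ carries the first part of receiver $k$'s file. Layer 1 also carries the second parts wanted by receivers $2,\dots,K$.

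Receiver 1 knows these second parts, so its candidates have rate below $I(U_1;Y_1)$. The total rate of layer 1 is below $I(U_1;Y_2)$. By degradedness, receiver $k\ge2$ can therefore decode layers $1,\dots,k$ in turn. Thus $C^\star(M)=C_0+M/D$.

*Large $M$.* Take $P_X$ attaining $C_{\rm avg}$, and suppose $\Delta=M/(KD)-(K-1)C_{\rm avg}\ge0$. Split each file into a part $0$ of rate $\Delta$ and parts $k=1,\dots,K$ of rates just below $I(X;Y_k)$. Receiver $k$ caches every part except part $k$ of every file. This uses total memory at most $M$.

Send one random codeword indexed by the $K$ missing parts. Receiver $k$ knows all of these except its own, so it decodes. The rate approaches $\Delta+KC_{\rm avg}$, and thus $C^\star(M)=C_{\rm avg}+M/(KD)$.
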